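\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\MSE}{MSE}
\newcommand{\E}{\mathbb{E}\,}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\lmin}{\lambda_{\min}}
\newcommand{\hS}{\hat\Sigma}

\title{Finite impulse response models:\\ Least squares down to the identifiability threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the least squares estimator of a finite impulse response of length $T$ from $N$ consecutive observations. Existing guarantees need $N$ to be at least of order $T\ln T$. For independent sub-Gaussian inputs we show that $N\ge(1+\epsilon)T$ suffices for the rate $T/N$, and we determine the sample complexity up to constants at every confidence level. For Gaussian inputs and noise variance $\sigma^2$, the mean square error is at most $\sigma^2\frac TN(1+\frac{CT}{N-T})$ for every $N\ge T+2$. This is the whole range in which the error is finite, and the bound has the same form as for independent covariates. The proofs rest on estimates for the small singular values of random Toeplitz matrices. These also show that the least eigenvalue of the Gaussian sample covariance matrix is $\exp(-\Theta(\sqrt{\ln T}))$ when $N/T$ tends to a constant larger than one.
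\end{abstract}

\section{Introduction}

A linear finite impulse response (FIR) system of length $T\ge1$ turns an input sequence $(x_t)$ into the output
\[
y_t=a_1x_t+\dots+a_Tx_{t-T+1}+\varepsilon_t,\qquad t=1,\dots,N,
\]
where $a\in\R^T$ is unknown and $(\varepsilon_t)$ is noise. Let $X$ be the $N\times T$ matrix whose $t$-th row is $(x_t,\dots,x_{t-T+1})$. Then $y=Xa+\varepsilon$, and the sample covariance matrix and the least squares estimator are
\[
\hS=\tfrac1NX^\top X,\qquad \hat a=(X^\top X)^\dagger X^\top y .
\]
The design is a Toeplitz matrix, so its $NT$ entries contain only $N+T-1$ independent variables. The parameter is not identifiable when $N<T$. We ask how far above this threshold $N$ has to be for $\hat a$ to be as accurate as it is with independent covariates.

For sub-Gaussian inputs and noise, Djehiche, Mazhar and Rojas \cite[Theorem 3.1]{DMR} proved that, with probability $1-\eta$,
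\begin{equation}\label{eq:DMR}
|\hat a-a|_2^2\le C\,\frac TN\ln^2\frac2\eta\qquad\text{if}\qquad N\ge CT\ln(T\vee\eta^{-1}).
\end{equation}
They also asked whether the factor $\ln T$ in their bound on the spectrum of $\hS$ is necessary. Related guarantees for the Markov parameters of state-space systems were given by Oymak and Ozay \cite{OO} and Lee \cite{Lee}; see \cite{Zie} for a survey. All the guarantees known to us start by bounding $\lmin(\hS)$ below by a constant, and that route is closed when $N$ is proportional to $T$. Indeed, Onatski and Kargin \cite{OK} showed for Gaussian inputs that $\lmin(\hS)=o_{\Prob}(\exp(-\beta\ln^{1/3}T))$ in this regime. They obtained polynomial bounds in the other direction for circulant designs, and their simulations suggested polynomial decay in both cases. For independent covariates, Mourtada \cite{Mou} controls the risk through the lower tail of the spectrum. We follow that plan: although $\hS$ is badly conditioned, it has too few small eigenvalues to affect the estimation error.

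Section 2 fixes the notation and recalls the tools. Section 3 states the two main results, Theorems \ref{thm:main} and \ref{thm:mse}, and derives them from three estimates on the small eigenvalues of $\hS$. Section 4 gives matching lower bounds in the Gaussian case and says what remains open. The three estimates are proved in the appendix.

\section{Preliminaries and notation}

We write $|\cdot|_p$ for the $\ell_p$ norm, $|\cdot|_{S_p}$ for the Schatten norm and $|\cdot|_{\psi_2}$ for the sub-Gaussian norm. The inputs $x_{2-T},\dots,x_N$ are always independent and centered, with unit variance and $|x_t|_{\psi_2}\le L_x$. They need not be identically distributed. The noise is independent of the inputs and has independent centered entries. Constants $C,c,C_1,\dots$ are positive and depend only on $L_x$, so they are absolute for Gaussian inputs. Unnumbered constants may change from line to line.

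Let $\nu(y)$ be the number of eigenvalues of $X^\top X$ in $[0,y]$. We set $\tr(X^\top X)^{-1}=\infty$ if $X^\top X$ is singular. For $N>T$ put
\[
\Lambda=\ln\frac{eN}{N-T}.
\]
Thus $\Lambda\ge1$, and $\Lambda\le2$ when $N\ge2T$.

Reversing the order of the columns of $X$ does not change its singular values and produces a Hankel matrix. Given $m\ge n$, $M=m+n-1$ and $\xi=(\xi_0,\dots,\xi_{M-1})\in\C^M$, let $H(\xi)=(\xi_{i+j})_{0\le i<m,\,0\le j<n}$. We identify a vector $v$ with the polynomial $v(\zeta)=\sum_jv_j\zeta^j$. Then
\begin{equation}\label{eq:bilinear}
w^\top H(\xi)v=\sum_l\xi_l\,(wv)_l,
\end{equation}
where $(wv)_l$ is the $l$-th coefficient of the product. For real $x$, $H=H(x)$, $\rho>0$ and $|z|=1$, define
\begin{equation}\label{eq:g}
G=(H^\top H+\rho^2I)^{-1},\qquad g(z)=\sum_{i,j}G_{ij}z^i\bar z^j=\max_{v\in\mathcal V}|v(z)|^2,
\end{equation}
where $\mathcal V=\{v\in\C^n:|Hv|_2^2+\rho^2|v|_2^2\le1\}$. We have $g(\bar z)=g(z)$ and $\int g\,d\mu=\tr G$, with $\mu$ the uniform probability on the unit circle. When $H$ is the reversed design matrix,
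\begin{equation}\label{eq:count}
\nu(\rho^2)\le(2\rho^2)^q\tr G^q\qquad\text{for all }q>0.
\end{equation}

We use three known results.
\begin{itemize}
\item \emph{Hanson--Wright inequality} \cite{RV}. Let $\xi$ have independent centered entries with $\psi_2$-norms at most $L$, and let $u>0$. With probability at least $1-2e^{-u}$,
\[
|\xi^\top A\xi-\E\xi^\top A\xi|\le CL^2(\sqrt u\,|A|_{S_2}+u|A|_{S_\infty}).
\]
\item \emph{Gaussian concentration} \cite[Chapter 5]{Ver}. If $F$ is $L$-Lipschitz, $\gamma$ is a standard Gaussian vector and $q\ge1$, then $|F(\gamma)-\E F(\gamma)|_{L_q}\le CL\sqrt q$.
\item \emph{Edelman--Kostlan formula} \cite[Theorem 7.1]{EK}. Let $P:\R^p\to\R^D\setminus\{0\}$ have polynomial coordinates, and put $Q_{ij}(s)=\partial_{s_i}\partial_{s'_j}\ln\langle P(s),P(s')\rangle|_{s'=s}$. The expected number of real common zeros of $p$ independent standard Gaussian combinations of the coordinates of $P$ is $\pi^{-(p+1)/2}\,\Gamma(\frac{p+1}2)\int\sqrt{\det Q}\,ds$.
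\end{itemize}
By Sard's theorem the zeros in the last statement are almost surely nondegenerate. If the coordinates of $P$ have degree at most $d$, B\'ezout's theorem therefore gives
\begin{equation}\label{eq:EK}
\int_{\R^p}\sqrt{\det Q(s)}\,ds\le\frac{\pi^{(p+1)/2}}{\Gamma(\frac{p+1}2)}\,d^{\,p}.
\end{equation}

\section{Results}

The first main result is a high probability bound on the estimation error.

\begin{theorem}\label{thm:main}
There are $C,c>0$ with the following property. Suppose that $|\varepsilon_t|_{\psi_2}\le L_\varepsilon$ for all $t$. Let $\eta\in(0,e^{-1}]$ and $u=\ln(1/\eta)$. If
\begin{equation}\label{eq:sample}
N\ge T+T^{1-c}\qquad\text{and}\qquad N\ge C\,\frac{\Lambda\,T\,u}{\ln^2(2+T/u)},
\end{equation}
then, with probability at least $1-\eta$,
\[
|\hat a-a|_2^2\le CL_\varepsilon^2\,\frac{T+u}{N-T}.
\]
\end{theorem}

Fix $\epsilon>0$ and let $T$ be large. Then $N\ge(1+\epsilon)T$ observations give an error of order $T/N$ with probability $1-\exp(-c_\epsilon\ln^2T)$. At an arbitrary confidence level, the rate $(T+u)/N$ of an orthogonal design is reached once $N$ exceeds a constant multiple of
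\begin{equation}\label{eq:Nstar}
N^*=T+\frac{Tu}{\ln^2(2+T/u)}.
\end{equation}
Compared with \eqref{eq:DMR}, the sample size drops from $T(\ln T+u)$ to $N^*$, and the error drops from $Tu^2/N$ to $(T+u)/N$. Proposition \ref{prop:sample} shows that no estimator reaches this rate with a sample size of smaller order.

For Gaussian inputs we can go down to the threshold. Let $\MSE(\hat a)=\E|\hat a-a|_2^2$.

\begin{theorem}\label{thm:mse}
Suppose that the inputs are Gaussian and that the noise entries have variance $\sigma^2>0$. For all $T\ge1$ and all $N\ge T+2$,
\[
\frac TN\le\frac{\MSE(\hat a)}{\sigma^2}=\E\tr(X^\top X)^{-1}\le\frac TN\Big(1+\frac{CT}{N-T}\Big).
\]
\end{theorem}

For a design with independent Gaussian entries, the inverse Wishart formula gives the value $\frac TN(1+\frac{T+1}{N-T-1})$. So the time shifts cost at most a constant factor, and only in the correction term. In particular, $\hat a$ is asymptotically efficient whenever $N/T\to\infty$, however slowly. The condition $N\ge T+2$ is necessary, by Proposition \ref{prop:infinite}.

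Both theorems follow from the next three estimates. The first counts the small singular values of a Gaussian Toeplitz matrix.

\begin{theorem}\label{thm:count}
Suppose that the inputs are Gaussian. Let $k=N-T$ and $\rho,\delta>0$.
\begin{enumerate}
\item[(a)] If $k\ge0$, then $\E\nu(\rho^2)\le C\rho\sqrt N$.
\item[(b)] If $k\ge2$, then $\E\nu(\rho^2)\le Ck\,(\rho\sqrt N/k)^{5/2}$.
\item[(c)] If $N\ge24T$, then $\E\nu(\delta N)\le T(C\delta)^{N/(12T)}$.
\end{enumerate}
\end{theorem}

Part (a) includes the square case: the least singular value of a $T\times T$ Gaussian Toeplitz matrix is below $\delta/\sqrt T$ with probability at most $C\delta$. In (b), what matters is that the exponent exceeds $2$.

\begin{theorem}\label{thm:spectrum}
There are $C_0,c>0$ such that, if $N>T$ and $C_0\Lambda\le s\le\frac14\ln T$, then
\[
\Prob\big(\lmin(\hS)\le e^{-s}\big)\le\E\nu(Ne^{-s})\le T\exp\Big(-c\,\frac{Ns^2}{\Lambda T}\Big).
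\]
For Gaussian inputs this holds for all $s$ with $C_0\Lambda\le s\le T\wedge(N-T)$.
\end{theorem}

\begin{theorem}\label{thm:trace}
There are $T_0,c_0,C,c>0$ such that, if $T\ge T_0$ and $N\ge T+T^{1-c_0}$, then
\[
\Prob\Big(\tr(X^\top X)^{-1}>\frac{CT}{N-T}\Big)\le\exp\Big(-c\,\frac{N\ln^2T}{\Lambda T}\Big).
\]
\end{theorem}

These three theorems are proved in the appendix. The proof of Theorem \ref{thm:trace} uses Theorem \ref{thm:mse}, which depends only on Theorem \ref{thm:count}.

\begin{proof}[Proof of Theorem \ref{thm:mse}]
By Theorem \ref{thm:count}(a), $X$ has full rank almost surely. Hence $\hat a-a=X^\dagger\varepsilon$ and $\MSE(\hat a)=\sigma^2\,\E\tr(X^\top X)^{-1}$. Use part (b) below $\rho_0=k/\sqrt N$ and part (a) above it:
\[
\E\tr(X^\top X)^{-1}=\int_0^\infty\frac{2\,\E\nu(\rho^2)}{\rho^3}\,d\rho\le\frac{Ck}{\rho_0^2}+\frac{C\sqrt N}{\rho_0}\le\frac{CN}k .
\]
This proves the upper bound when $N\le24T$.

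Let $\lambda_i$ be the eigenvalues of $\hS$. Since $\lambda^{-1}=2-\lambda+(\lambda-1)^2/\lambda$ and $\E\tr\hS=T$,
\[
\E\tr\hS^{-1}=T+\E\sum_i\frac{(\lambda_i-1)^2}{\lambda_i}.
\]
The lower bound follows. Now let $N\ge24T$, and fix $\delta_0=1/(2C)\le1$ with $C$ as in part (c). The entries of $\hS$ have variance $2/N$ on the diagonal and $1/N$ off it. So the eigenvalues above $\delta_0$ contribute at most
\[
\delta_0^{-1}\,\E|\hS-I|_{S_2}^2=\delta_0^{-1}\,T(T+1)/N .
\]
By part (c), the others contribute at most
\[
\sum_{i\ge0}\frac{2^{i+1}}{\delta_0}\,\E\nu(2^{-i}\delta_0N)\le\frac T{\delta_0}\sum_{i\ge0}2^{(i+1)(1-N/(12T))}\le CT\,2^{-N/(12T)}\le\frac{CT^2}N .
\]
Dividing by $N$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We choose the constant $c\le c_0$ in \eqref{eq:sample} small, then enlarge $T_0$, and finally choose $C$ large. If $X$ has full rank, apply the Hanson--Wright inequality to $\varepsilon$ and $A=(X^\dagger)^\top X^\dagger$, conditionally on $X$. Outside an event of probability $\eta/3$,
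\begin{equation}\label{eq:HW}
|\hat a-a|_2^2\le CL_\varepsilon^2\Big(\tr(X^\top X)^{-1}+\frac u{N\lmin(\hS)}\Big).
\end{equation}

Suppose first that $T<T_0$. Then \eqref{eq:sample} makes $N/u$ as large as we wish. Each entry of $\hS$ is a quadratic form in the inputs, whose matrix has $S_2$-norm at most $N^{-1/2}$ and operator norm at most $1/N$. The Hanson--Wright inequality and a union bound give $\lmin(\hS)\ge1/2$ with probability $1-\eta/3$, and \eqref{eq:HW} yields the claim.

Now let $T\ge T_0$ and put $\ell=\ln(2+T/u)\le2\ln T$. Condition \eqref{eq:sample} gives
\begin{equation}\label{eq:cond}
\Lambda\le2c\ln T,\qquad\frac{N\ell^2}{\Lambda T}\ge Cu .
\end{equation}
By Theorem \ref{thm:trace}, the trace in \eqref{eq:HW} is at most a constant times $T/(N-T)$, with probability $1-\eta/3$. For the other term we choose $s$ in Theorem \ref{thm:spectrum} as follows.
\begin{itemize}
\item If $u\le\sqrt T$, take $s=\frac14\ln T\ge\ell/8$. Then $ue^s\le T$. By \eqref{eq:cond}, $Ns^2/(\Lambda T)$ is at least $Cu/64$ and also at least $(\ln T)/(32c)$.
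\item If $u>\sqrt T$, then $\ell\le\ln T$, and \eqref{eq:cond} forces $N\ge2T$, so that $\Lambda\le2$. Take $s=2C_0\vee(\ell/4)$. Then $ue^s\le T+(2+e^{2C_0})u$ and $Ns^2/(\Lambda T)\ge Cu/16\ge C(u+\ln T)/32$.
\end{itemize}
In both cases $C_0\Lambda\le s\le\frac14\ln T$, and the bound of Theorem \ref{thm:spectrum} is at most $\eta/3$. Outside an event of this probability, $u/\lmin(\hS)\le ue^s$, which is at most a constant times $T+u$. Substituting in \eqref{eq:HW} completes the proof.
\end{proof}

\section{Optimality of the bounds in the Gaussian case}

In this section the inputs are Gaussian and the noise entries are $\mathcal N(0,\sigma^2)$. We begin with a converse to Theorem \ref{thm:spectrum}. Its proof is the periodogram argument of Onatski and Kargin \cite{OK}, with a different test filter and a different treatment of the remainder.

\begin{proposition}\label{prop:lower}
For all $N\ge T$ and $s\ge1$,
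\[
\Prob\big(\lmin(\hS)\le e^{-s}\big)\ge(1-e^{-s})\Big(1-\exp\big(-Te^{-CNs^2/T}\big)\Big).
\]
\end{proposition}

\begin{proof}
Let $c_1$ be a small constant, and suppose first that $s\ge c_1T$. With probability at least $e^{-2sN}\ge Te^{-CNs^2/T}$, all entries of the first column of $X$ have modulus at most $e^{-s/2}$. This proves the claim in that case.

Let $s<c_1T$ and $M=N+T-1\le2N$. Write the reindexed input as $x_j=M^{-1/2}\sum_z\hat x(z)z^j$, where $z$ runs over the $M$-th roots of unity. The variables $|\hat x(z)|^2=|\hat x(\bar z)|^2$ have mean one. For $\operatorname{Im}z>0$ they are independent standard exponentials, independent of those at $z=\pm1$. Extending the input periodically and applying Parseval's identity, we get for $v\in\C^T$
\begin{equation}\label{eq:parseval}
|Hv|_2^2\le\sum_z|\hat x(z)|^2|v(z)|^2,\qquad\sum_z|v(z)|^2=M|v|_2^2 .
\end{equation}

Take $r=\lceil s\rceil+r_0$, with $r_0$ a large constant, and $h=\lfloor T/r\rfloor\ge T/(2r)$. For $|z_0|=1$ let
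\[
v(\zeta)=\Big(\frac1h\sum_{i<h}(\zeta/z_0)^i\Big)^r .
\]
This polynomial has degree less than $T$, and $|v|_2^2\ge1/T$ because $v(z_0)=1$. At angular distance $\theta$ from $z_0$ its modulus is at most $(\pi/(h\theta))^r$. Let $I$ be the arc $\theta\le e\pi/h$. Comparison with an integral gives
\begin{equation}\label{eq:outside}
\sum_{z\notin I}|v(z)|^2\le2e^{-2r}\Big(1+\frac{eM}{2hr}\Big)\le\tfrac14e^{-2s}N|v|_2^2 .
\end{equation}

The open upper half circle contains at least $cT/s$ disjoint arcs of this length. Each holds between $1$ and $CsN/T$ roots of unity. Call an arc \emph{quiet} if $|\hat x(z)|^2\le e^{-s}/4$ at all its roots. These events are independent, with probabilities between $e^{-CNs^2/T}$ and $1/2$. After enlarging $C$, some arc is therefore quiet with probability at least $1-\exp(-Te^{-CNs^2/T})$.

Condition on which arc is the first quiet one, and use its filter $v$ in \eqref{eq:parseval}. The roots in this arc contribute at most $\frac12e^{-s}N|v|_2^2$. Every $|\hat x(z)|^2$ has conditional mean at most $2$. By \eqref{eq:outside} and Markov's inequality, the remaining roots contribute at most $\frac12e^{-s}N|v|_2^2$ with conditional probability at least $1-e^{-s}$.
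\end{proof}

So a constant lower bound on $\lmin(\hS)$ needs $N\ge cT\ln T$, and the logarithm in the spectral bound of \cite{DMR} cannot be removed. If $N/T\to\alpha\in(1,\infty)$, then Theorem \ref{thm:spectrum} and Proposition \ref{prop:lower} give
\[
\exp\big(-C_\alpha\sqrt{\ln T}\big)\le\lmin(\hS)\le\exp\big(-c_\alpha\sqrt{\ln T}\big)
\]
with probability tending to one. This settles the order of $\ln\lmin(\hS)$ in the Toeplitz problem of \cite{OK}. In particular the decay is slower than every power of $T$.

Since $N\ge T$ is needed for identifiability, the next result shows that \eqref{eq:Nstar} is the sample complexity up to constants. Its last step is a standard Bayesian reduction; compare \cite{EME}.

\begin{proposition}\label{prop:sample}
For every $K\ge1$ there is $c_K>0$ such that, if $u\ge1$ and $T\le N\le c_KTu/\ln^2(2+T/u)$, then every estimator $\tilde a$ satisfies
\[
\sup_{a\in\R^T}\Prob_a\Big(|\tilde a-a|_2^2>K\sigma^2\,\frac{T+u}N\Big)\ge e^{-u}.
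\]
\end{proposition}

\begin{proof}
Let $s=\ln(2+T/u)+\ln(8K)$. When $c_K$ is small, the hypothesis makes $u$ large and $Ns^2/(Tu)$ small. Proposition \ref{prop:lower} then gives $\Prob(\lmin(\hS)\le e^{-s})\ge e^{-u/2}$. Given such an $X$, the component of $X^\dagger\varepsilon$ along the bottom eigenvector is Gaussian with variance at least $\sigma^2e^s/N$. With conditional probability at least $e^{-u/2}$, its square exceeds $\sigma^2ue^s/(4N)>K\sigma^2(T+u)/N$. This proves the claim for $\hat a$.

For a general estimator, put the prior $\mathcal N(0,\lambda I)$ on $a$. The posterior is Gaussian with covariance $(X^\top X/\sigma^2+I/\lambda)^{-1}$. By Anderson's inequality, a ball of given radius has the largest posterior mass when it is centered at the posterior mean. As $\lambda\to\infty$, the centered posterior converges to the conditional law of $X^\dagger\varepsilon$, and the claim follows.
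\end{proof}

\begin{proposition}\label{prop:infinite}
If $N\in\{T,T+1\}$, then $\MSE(\hat a)=\infty$.
\end{proposition}

\begin{proof}
Consider the sequences $x_l=\sum_{i=1}^{T-1}\alpha_i\beta_i^l$, with nonzero real $\alpha_i$ and distinct real $\beta_i$. Confluent Vandermonde matrices are invertible, so these sequences locally form a submanifold $\mathcal S\subset\R^{N+T-1}$ of dimension $2T-2$. On $\mathcal S$ the matrix $H$ has rank less than $T$. Hence $\lmin(H^\top H)\le T\operatorname{dist}(x,\mathcal S)^2$. The codimension of $\mathcal S$ is $N-T+1\le2$, so $\operatorname{dist}(x,\mathcal S)^{-2}$ is not locally integrable.
\end{proof}

Two questions remain. For non-Gaussian inputs, such as random signs, our results do not cover $N-T<T^{1-c}$. Also, when $N-T=o(T)$ we prove no matching lower bounds. In that regime we do not know whether the factor $\Lambda$ is needed, or whether the shifted design has an error of smaller order than the independent one.

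\section{Appendix}

The argument exploits the fact that adding a sinusoid to the input changes $H$ by a matrix of rank at most two. Averaging over low-rank perturbations is the idea behind the estimates of Wegner \cite{Weg} and Minami \cite{Min}, and Sen and Vir\'ag \cite{SV} used spectral averaging for symmetric Toeplitz matrices. Our perturbations have no sign, so we bound a volume by an algebraic degree instead, in the spirit of Demmel's work on condition numbers \cite{Dem}.

We keep the notation \eqref{eq:g} and set $\mathcal W=\{w\in\C^m:|H^\top w|_2^2+\rho^2|w|_2^2\le1\}$.

\begin{lemma}\label{lem:volume}
Let $x\in\R^M$ be standard Gaussian. Let $\xi_1,\dots,\xi_p\in\C^M$ be deterministic, and suppose that the columns of $H(\xi_1),\dots,H(\xi_p)$ span a space of dimension at most $p$. Then
\[
\E\sup_{v_j\in\mathcal V,\ w_j\in\mathcal W}\Big|\det\big(w_j^\top H(\xi_i)v_j\big)_{i,j\le p}\Big|\le\Big(\frac{8p}\rho\Big)^p\prod_i|\xi_i|_2 .
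\]
\end{lemma}

\begin{proof}
Splitting each $\xi_i$ into real and imaginary parts gives $2^p$ determinants. So it suffices to prove the bound $2(2p/\rho)^p\prod_i|\xi_i|_2$ for real $\xi_i$, with all columns in a space of dimension at most $2p$. By multilinearity and Gram--Schmidt we may assume that the $\xi_i$ are orthonormal. Put
\[
D_i=\rho\,(HH^\top+\rho^2I)^{-1/2}H(\xi_i)\,G^{1/2},\qquad Q=(\tr D_i^\top D_j)_{i,j\le p}.
\]
We have $\rho\,w_j^\top H(\xi_i)v_j=\tilde w_j^\top D_i\tilde v_j$, where $\tilde v_j=G^{-1/2}v_j$ and $\tilde w_j=(HH^\top+\rho^2I)^{1/2}w_j$ have length at most one. The linear form $D\mapsto\tilde w_j^\top D\tilde v_j$ has norm at most one with respect to $|\cdot|_{S_2}$. Orthonormalizing the $D_i$ and applying Hadamard's inequality shows that the supremum is at most $\rho^{-p}\sqrt{\det Q}$.

Write $x=x^\perp+\sum_is_i\xi_i$, fix the orthogonal component $x^\perp$, and denote the matrix by $H_s$. Let $P(s)$ be the vector of all $n\times n$ minors of $\binom{H_s}{\rho I}$. It never vanishes. Its coordinates have degree at most $2p$ in $s$, because the parts of the columns that depend on $s$ lie in a fixed space of dimension at most $2p$. By the Cauchy--Binet formula, $\langle P(s),P(s')\rangle=\det(H_s^\top H_{s'}+\rho^2I)$. Therefore
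\[
\partial_{s_i}\partial_{s_j'}\ln\langle P(s),P(s')\rangle\big|_{s'=s}=\tr\big[G\,H(\xi_i)^\top(I-HGH^\top)H(\xi_j)\big]=Q_{ij},
\]
where we used $I-HGH^\top=\rho^2(HH^\top+\rho^2I)^{-1}$. Given $x^\perp$, the density of $s$ is at most $(2\pi)^{-p/2}$. Now \eqref{eq:EK} gives
\[
\E\sqrt{\det Q}\le\frac{\sqrt\pi\,2^{-p/2}}{\Gamma(\frac{p+1}2)}\,(2p)^p\le2(2p)^p .\qedhere
\]
\end{proof}

The excess of rows over columns now enters: it lets us multiply a vector of $\mathcal V$ by a polynomial and land in $\mathcal W$.

\begin{lemma}\label{lem:corr}
Let $x\in\R^M$ be standard Gaussian, $k=m-n\ge0$ and $R=\sqrt M/\rho$. Let $z,z_1,z_2,z_3$ lie on the unit circle, and let $r,p$ be integers.
\begin{enumerate}
\item[(i)] $\E g(z)\le8R$.
\item[(ii)] If $1\le r\le k/2$, then $\prod_{i<j}|z_i^r-z_j^r|\cdot\E g(z_1)g(z_2)g(z_3)\le CR^3$.
\item[(iii)] If $1\le p\le k$, then $\E g(z)^p\le(CM/k)^{p^2}R^p$.
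\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le l\le k$ and $v\in\C^n$, the vector $H^\top(\zeta^lv)$ consists of the entries $l,\dots,l+n-1$ of $Hv$. Since $\mathcal W$ is absolutely convex, it follows that
\begin{equation}\label{eq:shift}
v\in\mathcal V,\quad\deg\phi\le k,\quad|\phi|_1\le1\qquad\Longrightarrow\qquad\phi v\in\mathcal W .
\end{equation}

For $\xi=(z^l)_{l<M}$, the matrix $H(\xi)$ has rank one, $|\xi|_2=\sqrt M$ and $w^\top H(\xi)v=w(z)v(z)$. Part (i) is Lemma \ref{lem:volume} with $p=1$ and $w=v$ the maximizer in \eqref{eq:g}.

For (ii), take $\xi_i=(z_i^l)_{l<M}$. Let $v_j$ be the maximizer at $z_j$, and put $w_j=\phi_jv_j$ with $\phi_j=\prod_{i<j}\frac12(\zeta^r-z_i^r)$. Then $w_j\in\mathcal W$ by \eqref{eq:shift}. The matrix $(\phi_j(z_i)v_j(z_i)^2)_{i,j}$ is triangular, and its determinant has modulus $\frac18\prod_jg(z_j)\prod_{i<j}|z_i^r-z_j^r|$. Lemma \ref{lem:volume} gives the claim.

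For (iii), let $i,j$ range over $0,\dots,p-1$ and take $\xi_i=((l/M)^iz^l)_{l<M}$, so that $|\xi_i|_2\le\sqrt M$. All columns of the $H(\xi_i)$ lie in the span of the $p$ vectors $(l^jz^l)_{l<m}$. Let $v$ be the maximizer at $z$. Put $v_j=v$ and $w_j=\phi_jv$, where
\[
\phi_j=2^{-j}\big((\zeta/z)^r-1\big)^j,\qquad r=\lfloor k/p\rfloor\ge k/(2p).
\]
By \eqref{eq:bilinear}, $w_j^\top H(\xi_i)v=M^{-i}(\zeta\partial_\zeta)^i(\phi_jv^2)(z)$. This vanishes for $i<j$ and equals $j!\,(r/2M)^jv(z)^2$ for $i=j$. Using $j!\ge(j/e)^j$ and $(j/p)^j\ge e^{-p}$, we get
\[
j!\Big(\frac r{2M}\Big)^j\ge\Big(\frac jp\Big)^j\Big(\frac k{4eM}\Big)^j\ge\Big(\frac k{4e^2M}\Big)^p .
\]
The determinant thus has modulus at least $g(z)^p(k/(4e^2M))^{p^2}$. Apply Lemma \ref{lem:volume} and $(8p)^p\le8^{p^2}$.
\end{proof}

The next lemma is deterministic. It bounds the moments of $G$ by local averages of $g$ for a slightly wider matrix.

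\begin{lemma}\label{lem:local}
Let $H$ and $H'$ be the Hankel matrices of the same real vector, of sizes $N\times T$ and $(N-j)\times(T+j)$, where $0\le j\le(N-T)/2$. Define $G$ from $H$, and $G',g'$ from $H'$, with the same $\rho$. Divide the circle into $J\le5(j+1)$ equal arcs $I$. Then, for every $q\ge2$,
\[
\tr G^q\le C^q\sum_I\tau_I^q,\qquad\text{where }\tau_I=\int_Ig'\,d\mu .
\]
\end{lemma}

\begin{proof}
Fix $0\le l\le j$. The columns $l,\dots,l+T-1$ of $H'$ form a matrix made of $N-j$ rows of $H$. So the corresponding principal submatrix of $(G')^{-1}$ is at most $G^{-1}$ in the semidefinite order. A principal submatrix of an inverse dominates the inverse of the principal submatrix. Hence the corresponding principal submatrix of $G'$ is at least $G$.

View $G'$ as the operator on $L_2(\mu)$ with kernel $G'(z,z')=\sum_{i,i'}G'_{ii'}z^i\bar z'^{\,i'}$, and let $U$ be multiplication by $z$. Put $h=\lfloor j/2\rfloor+1$. Let $(p_l)$ be the law of the sum of two independent uniform variables on $\{0,\dots,h-1\}$, which is supported in $[0,j]$. By the first paragraph, $G$ is at most the compression of
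\[
\tilde G=\sum_lp_l\,U^{-l}G'U^l
\]
to the polynomials of degree less than $T$. Thus $|G|_{S_q}\le|\tilde G|_{S_q}$.

The kernel of $\tilde G$ is $G'(z,z')\sum_lp_l(z'/z)^l$. The first factor has modulus at most $\sqrt{g'(z)g'(z')}$. At angular distance $\theta$, the second has modulus at most $1\wedge(\pi/(h\theta))^2$. Let $I+d$ be the arc $d$ steps after $I$, with $-J/2<d\le J/2$. Since $J\le10h$ and $q\ge2$,
\[
|1_I\tilde G1_{I+d}|_{S_q}\le|1_I\tilde G1_{I+d}|_{S_2}\le C(1+|d|)^{-2}\sqrt{\tau_I\tau_{I+d}} .
\]
For fixed $d$, these blocks have orthogonal domains and orthogonal ranges. Their sum therefore has $S_q$-norm at most $C(1+|d|)^{-2}(\sum_I\tau_I^q)^{1/q}$. Summing over $d$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:count}(a) and (b)]
Here $M=N+T-1\le2N$. Part (a) follows from \eqref{eq:count} with $q=1$ and Lemma \ref{lem:corr}(i).

For (b) we need an elementary inequality of Carlson type. If $f>0$ is continuous on a compact interval, then
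\begin{equation}\label{eq:carlson}
\Big(\int f\Big)^3\le16\iint f(\omega)^2f(\omega')\,|\omega-\omega'|\,d\omega\,d\omega' .
\end{equation}
To see this, normalize $\int f=1$ and let $\Delta=\min_\omega\int|\omega-\omega'|f(\omega')\,d\omega'$. By Markov's inequality, some interval of length $4\Delta$ carries at least half of the mass. By the Cauchy--Schwarz inequality, $\int f^2\ge1/(16\Delta)$. The double integral is at least $\Delta\int f^2$, which proves \eqref{eq:carlson}.

Take $j=\lfloor(k-2)/4\rfloor$ in Lemma \ref{lem:local}. Then $H'$ has $k'=k-2j\ge k/2+1$ more rows than columns. Put $r=\lfloor k'/2\rfloor\ge k/4$ and $J=2r\le k\le5(j+1)$. We use the arcs
\[
I=\{e^{\mathrm i(l\pi+\omega)/r}:0\le\omega\le\pi\},\qquad0\le l<2r .
\]
Fix one of them and write $f(\omega)$ for the value of $g'$ at the point with parameter $\omega$. Apply Lemma \ref{lem:corr}(ii) to $H'$, with $z_1$ and $z_3$ the points with parameters $\omega$ and $\omega'$, and with $z_2=\bar z_1$. Since $g'(\bar z_1)=g'(z_1)$, we obtain
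\[
\sin\omega\;|\cos\omega-\cos\omega'|\;\E f(\omega)^2f(\omega')\le CR^3 .
\]

Cover $(0,\pi)$ by the intervals $[d,2d]$ and $[\pi-2d,\pi-d]$, where $d=\pi/4,\pi/8,\dots$. Let $Y$ be the integral of $f$ over one of them. On that interval, $\sin\omega\,|\cos\omega-\cos\omega'|\ge cd^2|\omega-\omega'|$. Hence \eqref{eq:carlson} gives $\E Y^3\le CR^3$, while Lemma \ref{lem:corr}(i) gives $\E Y\le8dR$. By H\"older's inequality,
\[
\E Y^{5/2}\le(\E Y)^{1/4}(\E Y^3)^{3/4}\le Cd^{1/4}R^{5/2}.
\]
Summing over the intervals with Minkowski's inequality, we find that $\tau_I=(2\pi r)^{-1}\int_0^\pi f$ satisfies $\E\tau_I^{5/2}\le C(R/k)^{5/2}$. Lemma \ref{lem:local} now gives $\E\tr G^{5/2}\le Ck(R/k)^{5/2}$, and (b) follows from \eqref{eq:count}.
\end{proof}

To pass to general inputs we use Lindeberg's replacement method \cite{Cha}. As in the comparison argument of Knowles and Yin \cite{KY}, the error is measured relative to the moment being estimated. This preserves very small probabilities.

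\begin{lemma}\label{lem:lindeberg}
Let $x\in\R^M$ satisfy our assumptions on the inputs, and let $\gamma\in\R^M$ be standard Gaussian. Let $F(x)=\tr(AG)$ with $A\ne0$ Hermitian and positive semidefinite. There is $K=K(L_x)$ such that, for every integer $q\ge1$ and every $\rho\ge KqM^{1/3}$,
\[
\E F(x)^q\le2\,\E F(\gamma)^q .
\]
\end{lemma}

The lemma applies in particular to $F=\tr G$ and to $F=g(z)$.

\begin{proof}
Fix all coordinates but the $l$-th, and let $f(s)$ be $F^q$ as a function of that coordinate. The matrix $E=H(e_l)$ has operator norm at most one. Moving the coordinate from a real value $s_0$ to $s_0+s$ replaces $G$ by $G^{1/2}(I+B)^{-1}G^{1/2}$, where
\[
B=G^{1/2}\big(s(H^\top E+E^\top H)+s^2E^\top E\big)G^{1/2},\qquad|B|_{S_\infty}\le\frac{2|s|}\rho+\frac{|s|^2}{\rho^2}.
\]
Put $\beta=10q/\rho$. For complex $s$ with $|s|\le1/\beta$ we have $|(I+B)^{-1}-I|_{S_\infty}\le1/(2q)$. So $f$ extends analytically to this disc, and
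\[
|f(s_0+s)|\le\Big(1+\frac1{2q}\Big)^qf(s_0)\le2f(s_0).
\]
Cauchy's estimates give $|f^{(i)}(s_0)|\le2\,i!\,\beta^if(s_0)$ for every real $s_0$. In particular $f(s)\le e^{2\beta|s|}f(0)$ on the real line, and by Taylor's formula
\[
\big|f(s)-f(0)-sf'(0)-\tfrac12s^2f''(0)\big|\le2\beta^3|s|^3e^{2\beta|s|}f(0).
\]
Consequently both $\E f(x_l)$ and $\E f(\gamma_l)$ are within $C\beta^3f(0)$ of the number $f(0)+\frac12f''(0)\ge(1-2\beta^2)f(0)$. For large $K$ it follows that $\E f(x_l)\le(1+C\beta^3)\,\E f(\gamma_l)$. Replacing the coordinates one at a time costs a factor $\exp(CM\beta^3)\le\exp(C'/K^3)\le2$.
\end{proof}

The remaining proofs split the input into independent segments. For $N>T$ put
\begin{equation}\label{eq:blocks}
k_0=T\wedge(N-T),\qquad M_0=2T+k_0-1\le3T,\qquad b=\Big\lfloor\frac{N+T-1}{M_0}\Big\rfloor .
\end{equation}
The input contains $b$ disjoint segments of length $M_0$. We have $N/(6T)\le b\le N/T$ and $T/k_0\le e^\Lambda$.

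\begin{proof}[Proof of Theorem \ref{thm:spectrum} and of Theorem \ref{thm:count}(c)]
Let $\delta>0$ and $\rho^2=\delta N/b$, so that $\delta T\le\rho^2\le6\delta T$. In Lemma \ref{lem:local} take $j=\lfloor k_0/4\rfloor$, $J=j+1\in[k_0/4,T]$ and the regularization parameter $\sqrt b\,\rho$.

The $i$-th segment defines a Hankel matrix $H_i$ with $T+j$ columns and with $k_0-2j\ge k_0/2$ more rows than columns. Let $g_i$ be its function \eqref{eq:g}, with parameter $\rho$. The $H_i$ are independent and consist of disjoint sets of rows of $H'$. By \eqref{eq:g} and the inequality of arithmetic and geometric means,
\[
\frac1{g'(z)}=\min_{v(z)=1}\big(|H'v|_2^2+b\rho^2|v|_2^2\big)\ge\sum_{i=1}^b\frac1{g_i(z)}\ge b\prod_{i=1}^bg_i(z)^{-1/b}.
\]

Let $p$ be a positive integer such that
\begin{equation}\label{eq:admissible}
p\le k_0/2\ \text{ or }\ p=1,\qquad pb\ge2,\qquad\text{and, for non-Gaussian inputs, }\ \rho\ge Kp(3T)^{1/3}.
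\end{equation}
Lemmas \ref{lem:corr}(iii) and \ref{lem:lindeberg} give $\E g_i(z)^p\le2(CT/k_0)^{p^2}(\sqrt{3T}/\rho)^p$. Put $q=pb$. By Lemma \ref{lem:local} and Jensen's inequality, $\tr G^q\le C^qJ^{1-q}\int(g')^q\,d\mu$. Combining these facts with \eqref{eq:count} and independence,
\begin{equation}\label{eq:master}
\E\nu(\delta N)\le J\Big[\Big(\frac{C\rho^2}J\Big)^p\,2\Big(\frac{CT}{k_0}\Big)^{p^2}\Big(\frac{\sqrt{3T}}\rho\Big)^p\Big]^b\le T\Big[e^{C_1\Lambda p^2}\delta^{p/2}\Big]^b
\end{equation}
for some $C_1\ge1$. In the last step we used $\rho\sqrt T/J\le C\sqrt\delta\,T/k_0$.

If the inputs are Gaussian and $N\ge24T$, then $b\ge4$ and $\Lambda\le2$. Taking $p=1$ gives $\E\nu(\delta N)\le T(C\delta)^{b/2}$. This is Theorem \ref{thm:count}(c), since the claim is trivial for $C\delta\ge1$.

For Theorem \ref{thm:spectrum}, take $\delta=e^{-s}$ and $p=\lfloor s/(4C_1\Lambda)\rfloor$. If $C_0\ge8C_1$, then $p\ge2$, and the last bracket in \eqref{eq:master} is at most
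\[
e^{-ps/4}\le\exp\Big(-\frac{s^2}{32C_1\Lambda}\Big).
\]
As $b\ge N/(6T)$, it only remains to check \eqref{eq:admissible}. For Gaussian inputs and $s\le k_0$ we have $p\le k_0/4$. In the general case, $C_0\Lambda\le s\le\frac14\ln T$ implies that $T\ge e^{4C_0}$, that $k_0\ge Te^{-\Lambda}\ge\sqrt T\ge s$, and that $\rho\ge T^{3/8}$. Since $p\le\ln T$, condition \eqref{eq:admissible} holds when $C_0$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
We take $c_0$ small and then $T_0$ large. The hypothesis gives $\Lambda\le2c_0\ln T$. Each segment in \eqref{eq:blocks} defines a $(T+k_0)\times T$ Hankel matrix $B$ made of rows of $H$. The analogue of $\Lambda$ for $B$ is at most $2\Lambda$. Theorem \ref{thm:spectrum} with $s=\frac14\ln T$ therefore gives
\[
\Prob\big(\lmin(B^\top B)\le T^{3/4}\big)\le T\exp(-c\ln^2T/\Lambda)\le\exp(-c'\ln^2T/\Lambda).
\]
Outside this event, $\tr(B^\top B)^{-1}\le2F$, where $F=\tr G$ is defined from $B$ with $\rho=T^{3/8}$.

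For Gaussian inputs, Theorem \ref{thm:mse} gives $\E F\le CT/k_0$. The derivative of $F$ in a unit direction $\xi$ satisfies
\[
|2\tr(G^2B^\top H(\xi))|\le2\,|G^2B^\top|_{S_2}\,|H(\xi)|_{S_2}\le2\cdot\sqrt T\rho^{-3}\cdot\sqrt T=2T^{-1/8}.
\]
Let $q=\lceil\ln^2T\rceil$. Gaussian concentration yields $|F|_{L_q}\le CT/k_0$. Since $\rho\ge Kq(3T)^{1/3}$, Lemma \ref{lem:lindeberg} extends this bound to general inputs. By Markov's inequality, $\Prob(F>C'T/k_0)\le e^{-q}$.

Call a segment \emph{good} if $\tr(B^\top B)^{-1}\le2C'T/k_0$. We have shown that each segment fails to be good with probability at most
\[
\pi_0=\exp(-c''\ln^2T/\Lambda)\le1/16 .
\]
The segments are independent. So the probability that at least half of them fail is at most $2^b\pi_0^{b/2}\le\pi_0^{b/4}$, which is the required bound because $b\ge N/(6T)$.

On the complementary event there are $b'\ge b/2$ good matrices $B_1,\dots,B_{b'}$, and $H^\top H\succeq\sum_iB_i^\top B_i$. The trace of the inverse is convex and decreasing, so
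\[
\tr(X^\top X)^{-1}\le\frac1{b'^2}\sum_{i=1}^{b'}\tr(B_i^\top B_i)^{-1}\le\frac{CT^2}{Nk_0}\le\frac{CT}{N-T}.\qedhere
\]
\end{proof}

\end{document}
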